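\documentclass{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\lab}{\boldsymbol{\ell}}

\title{On the Fire Fighter's Problem\\ in Every Dimension and Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
A fire expands through $\R^n$ at unit speed, measured in a norm with unit ball $K$. Up to time $t$ a fire fighter may put up barriers of total area $v\,t^{n-1}$, in any shape and at any place. What is the critical speed $v_c$ above which she can enclose the fire, and what should she build?

We show that $v_c$ equals the volume of $K$ up to an absolute constant factor: $|K|/e \le v_c \le C|K|$ holds in every dimension and for every norm. The strategy puts up thin, scattered walls that merely delay the fire, and closes with a single sphere. Its analysis rests on the Bourgain--Milman inequality. In Euclidean space it beats all barriers that do not delay the fire by a factor of order $\sqrt n$, so the direct analogue of Bressan's fire conjecture fails by an unbounded factor.

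For the maximum norm we find the exact asymptotic value, $v_c=(1/e+o(1))\,2^n$. The same bounds hold for the discrete firefighter game on every Cayley graph of $\Z^n$, with $K$ the convex hull of the generators.
\end{abstract}

\section{Introduction}

A wall can serve a fire fighter in two ways. It can become part of the final enclosure, or it can force the fire into a detour and be overrun afterwards. The main obstacle to determining the resources she needs is to understand what walls of the second kind are worth.

In the model of Bressan~\cite{B}, a fire spreads in the Euclidean plane at unit speed, and barriers of length $vt$ can be built by time $t$. Every speed $v>2$ suffices, and Bressan conjectured that delaying walls cannot lower this threshold. Bressan et al.~\cite{BBFJ} found spiral barriers that succeed for $v>2.6144\ldots$. Klein, Langetepe and Levcopoulos~\cite{KLL} proved that this value is critical for the curve that follows the fire's boundary, and gave a lower bound for all spiralling curves; Bianchini and Zizza~\cite{BZ} showed that $2.6144\ldots$ is critical for general spiral strategies. For arbitrary barriers, Schmidt~\cite{S} recently raised the lower bound from $1$ to $1.5$. Bressan and Talamini~\cite{BT} obtained $\pi/2$ from the isoperimetric inequality, and $1.626\ldots$ by a refinement. Kim et al.~\cite{KKKLS} showed that delaying walls do help in protecting a half-plane from an $L_1$ fire.

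Higher dimensions have been studied mainly on grids. Develin and Hartke~\cite{DH} proved that no constant number of fighters per round can contain every fire in $\Z^n$, for $n\ge3$. On the order of $t^{n-2}$ fighters in round $t$, hence $t^{n-1}$ in total, are sufficient by Dyer et al.~\cite{DMT} and necessary by Amir et al.~\cite{ABK}. These results identify the exponent. They leave open the coefficient of $t^{n-1}$, which plays the role of the speed $v$ in the planar problem.

In this paper we determine this coefficient up to a universal factor, for barriers of arbitrary shape, in all dimensions and all norms. If $K$ is the unit ball of the norm and $|K|$ its volume, then the critical speed satisfies
\begin{equation}\label{main}
 \frac{|K|}{e} \ < \ \Big(1-\frac1n\Big)^{n-1}|K| \ \le \ v_c(K) \ \le \ C\,|K| ,
\end{equation}
where $C$ depends neither on $n$ nor on $K$ (Theorems~\ref{upper-theo} and~\ref{lower-theo}). The same holds for the discrete game on each Cayley graph of $\Z^n$.

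The lower bound extends the isoperimetric argument of~\cite{BT}. Our main contribution is the upper bound. For comparison, building one large sphere in advance takes speed $n|K|$. In Euclidean space, where $K$ has volume $\omega_n$, barriers that do not delay the fire need speed greater than $\omega_{n-1}$ (Proposition~\ref{nodelay-prop}). For $n=2$ this is the value $2$ of Bressan's conjecture. Since $\omega_{n-1}/\omega_n\sim\sqrt{n/2\pi}$, inequality~(\ref{main}) shows that delaying walls gain a factor of order $\sqrt n$ over this value, and no more.

Our fighter works on about $n$ concentric spheres, of radius about $n$ and at unit distance from each other. At first she can afford only a fraction $O(1/n)$ of each sphere. We show that these small pieces can be arranged into a \emph{screen} that no path can pass without losing a constant amount of time. Her budget grows by a constant factor during this delay, so the next screen needs only half as many spheres. The last screen is one complete sphere.

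To construct a screen we repeatedly halve a set of directions, in such a way that an almost undelayed fire can change halves in one direction only. In a general norm there are no coordinates suited to this task. We use random labels defined by slices of the dual ball instead. The reverse Santal\'o inequality of Bourgain and Milman~\cite{BM} guarantees that these labels tell most directions apart.

\vspace{\baselineskip}
In addition, we prove that for the cube the lower bound in~(\ref{main}) is asymptotically exact (Theorem~\ref{cube-theo}). Thus $1/e$ is the best possible constant. The constant $C$ that our proof yields is very large, and we obtain no new bound for the Euclidean plane.

\section{Barriers on concentric spheres}

\subsection{The model}

Let $n\ge2$, and let $\|\cdot\|$ be a norm on $\R^n$ with unit ball $K$, dual norm $\|\cdot\|_*$ and dual ball $K^\circ$. Lengths of paths are measured in $\|\cdot\|$. A \emph{barrier} is a compact, countably $(n-1)$-rectifiable set $\Gamma$ of finite Hausdorff measure $\mathcal H^{n-1}$. Its \emph{area} is
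\[
   A(\Gamma) \ = \ \int_\Gamma \|\nu\|_* \, \mathrm d\mathcal H^{n-1},
\]
where $\nu$ is the Euclidean unit normal. This is the usual anisotropic surface area. It is ordinary area for the Euclidean norm, and on a lattice it counts the vertices needed for a wall, as we shall see in Lemma~\ref{plan-lem}.

The fire starts in a bounded open set $R_0\neq\emptyset$. Let $T(x)$ be the infimum of the lengths of all paths from $R_0$ to $x$ that avoid $\Gamma$, and let $R(t)=\{T<t\}$. The barrier \emph{can be built at speed $v$} if
\[
    A\big(\Gamma\cap\overline{R(t)}\big) \ \le \ v\,t^{n-1} \quad\mbox{for all } t>0 ,
\]
and it \emph{contains} the fire if $\bigcup_t R(t)$ is bounded. The infimum of all speeds at which a containing barrier can be built is denoted by $v_c(K)$. By translation and scaling, it does not depend on $R_0$.

In the discrete game we are given a finite symmetric set $U$ that generates $\Z^n$, and we put $K=\mathrm{conv}\,U$. In round $t=1,2,\ldots$ the fighter protects some vertices that are not burning, at most $v\,t^{n-1}$ in the first $t$ rounds together. Then each burning vertex $x$ ignites the unprotected vertices of $x+U$. Let $v_c(U)$ be the infimum of all $v$ for which every finite fire can be kept finite.

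We write $S_r=\{\|x\|=r\}$. It is convenient to record directions on the sphere $S:=S_n$, so we put $\bar x=nx/\|x\|$. Let $\mu$ be the area on $S$, normalized to total mass~$1$. We recall two standard facts on polar coordinates. A Borel set $D\subseteq S_r$ has area
\begin{equation}\label{area}
   A(D) \ = \ n|K|\,r^{n-1}\,\mu(\bar D), \qquad \bar D=\{\bar x: x\in D\}.
\end{equation}
If a random point $X$ has density proportional to $e^{-\|x\|}$, then $\bar X$ has law $\mu$, and $\|X\|$ has the Gamma distribution with density $r^{n-1}e^{-r}/(n-1)!$.

\subsection{Plans}

Consider a path that starts at the origin. If it first meets $S_r$ after length $t_r$, we call $t_r-r$ its \emph{lag} at radius $r$. The lag is non-negative and non-decreasing in $r$. The path \emph{passes} a set $D\subseteq S_r$ if its first point on $S_r$ does not belong to $D$.

A \emph{plan} consists of radii $0<r_1<\ldots<r_p$, compact \emph{pieces} $\Gamma_i\subseteq S_{r_i}$ with $\Gamma_p=S_{r_p}$, and \emph{deadlines} $\tau_i\ge r_i$. We require that every path from the origin that passes $\Gamma_1,\ldots,\Gamma_{i-1}$ needs length at least $\tau_i$ to reach $S_{r_i}$. The plan has \emph{speed} $v$ if
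\[
    \sum_{i:\ \tau_i\le t} A(\Gamma_i) \ \le \ v\,t^{n-1} \quad\mbox{for all } t>0 .
\]
One plan serves both versions of the problem.

\begin{lemma}\label{plan-lem}
If there is a plan of speed $v$, then $v_c(K)\le v$. If $K=\mathrm{conv}\,U$, then also $v_c(U)\le v$.
\end{lemma}
\begin{proof}
Let the initial fire lie in $\rho K$, let $v'>v$, and enlarge the plan by a large factor $M$.

In the continuous model we take $\Gamma=\bigcup_i M\Gamma_i$, which contains the fire. Suppose that $x\in M\Gamma_i\cap\overline{R(t)}$. There are paths of length less than $t$ that avoid $\Gamma$ and lead from $R_0$ arbitrarily close to $x$. Joining such a path to the origin and to $x$ by segments shows that $M\tau_i\le t+\rho$. Hence the area touched by time $t$ is at most $v(t+\rho)^{n-1}$, and it is zero unless $t+\rho\ge Mr_1$. For large $M$, speed $v'$ suffices.

In the discrete game, let $Y_i$ be the set of all $y\in\Z^n$ with $Mr_i\le\|y\|<Mr_i+1$ that are within distance $1$ of $M\Gamma_i$. A facet of $K$ lies in a hyperplane $a\cdot x=b$, where $a$ is a primitive integer vector and $b=\|a\|_*$ is an integer. In the cone over this facet, the points of $Y_i$ lie on $b$ consecutive hyperplanes $a\cdot y\in\Z$. Each of them carries $1/|a|_2$ lattice points per unit of $\mathcal H^{n-1}$, and $b/|a|_2=\|\nu\|_*$. Since $\Gamma_i$ is compact, the areas of its small neighborhoods in $S_{r_i}$ tend to $A(\Gamma_i)$. Therefore
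\[
   \#Y_i \ \le \ M^{n-1}\big(A(\Gamma_i)+o(1)\big) \quad\mbox{as } M\to\infty .
\]
Working at speed $v'$ in the order of the deadlines, the fighter can thus finish each $Y_i$ before round $M\tau_i-\rho$.

No vertex of these sets is reached earlier. Indeed, follow a walk of the fire up to its first vertex in $\bigcup_j Y_j$, say in $Y_i$. Regard it as a polygonal path, joined to the origin by a segment. The step in which it first meets $S_{Mr_j}$ ends at a vertex of norm in $[Mr_j,Mr_j+1)$, within distance $1$ of the meeting point. So the path passes $M\Gamma_j$ for all $j<i$, and the walk has at least $M\tau_i-\rho$ steps. Finally, no step can jump over the shell $Y_p$. \qed
\end{proof}

\section{Recursive screens}

Throughout, $C_1,C_2,\ldots$ denote absolute constants. Let $1/n\le\delta\le1$. For $x,y\in S$ we write $x\to_\delta y$ if there are radii $n\le r\le r'\le r+\delta n$ such that
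\[
   \Big\|\frac{r'}{n}\,y-\frac rn\,x\Big\| \ \le \ r'-r+8 .
\]
In words, the fire can change from direction $x$ to direction $y$ within a shell of thickness $\delta n$, while adding at most $8$ to its lag.

The following lemma is the heart of the construction. We prove it in Section~\ref{label-sec}.

\begin{lemma}\label{halve-lem}
Let $1/n\le\delta\le1$, and let $H\subseteq S$ be compact. There are a closed set $B\subseteq S$ and a relatively open set $B'\subseteq S$ with these properties.\\
(i) If $x\to_\delta y$ and $y\in B'$, then $x\in B$.\\
(ii) Both $\mu(H\cap B)$ and $\mu(H\setminus B')$ are at most $\frac12(1+C_1\delta^{1/7})\,\mu(H)+\delta^2$.
\end{lemma}

Repeated halving produces a screen on $N$ spheres whose pieces have bounded total measure.

\begin{lemma}\label{screen-lem}
Let $N\le n$ be a power of two. There are compact sets $D_1,\ldots,D_N\subseteq S$ with $\mu(D_j)\le C_2/N$ such that the following holds. If $r\ge n$, and if points $x_1,\ldots,x_N$ satisfy
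\begin{equation}\label{fast}
   \|x_j\|=r+j \quad\mbox{and}\quad \|x_j-x_i\|\le j-i+8 \quad\mbox{for all } i\le j,
\end{equation}
then $\bar x_j\in D_j$ for some $j$.
\end{lemma}
\begin{proof}
We assign a compact set $H_I\subseteq S$ to each dyadic subinterval $I$ of $\{1,\ldots,N\}$. The whole interval receives $S$. If $I$ has $L\ge2$ elements, we apply Lemma~\ref{halve-lem} to $H_I$ with $\delta=L/n$. The first half of $I$ receives $H_I\cap B$, and the second half receives $H_I\setminus B'$. Finally, $D_j:=H_{\{j\}}$.

Call $I$ \emph{good} if $\bar x_j\in H_I$ for all $j\in I$. The whole interval is good. Let $I$ be good, with at least two elements. If its first half is not good, then $\bar x_i\notin B$ for some $i$ in the first half. For every $j$ in the second half we have $\bar x_i\to_\delta\bar x_j$, hence $\bar x_j\notin B'$ by~(i). So the second half is good. Descending in this way we arrive at a good singleton.

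It remains to bound the measures. Let $\beta_L$ be the maximum of $\mu(H_I)/L$ over all dyadic intervals of length $L$. Then $\beta_N=1/N$ and, by~(ii),
\[
   \beta_{L/2} \ \le \ \big(1+C_1(L/n)^{1/7}\big)\,\beta_L+\frac{2L}{n^2}.
\]
The product of all factors that occur is at most $\Pi:=\prod_{j\ge0}(1+C_1 2^{-j/7})<\infty$. Consequently, $\beta_1\le\Pi\,(1/N+4N/n^2)\le5\Pi/N$. \qed
\end{proof}

Now we place screens one behind the other.

\begin{theorem}\label{upper-theo}
There is an absolute constant $C$ such that $v_c(K)\le C|K|$ for every $n\ge2$ and every norm on $\R^n$. Likewise, $v_c(U)\le C\,|\mathrm{conv}\,U|$ for every finite symmetric generating set $U$ of $\Z^n$.
\end{theorem}
\begin{proof}
Choose $h$ with $n/2<2^h\le n$. For $q=0,\ldots,h$, screen number $q$ occupies the next $2^{h-q}$ integer radii, beginning with $n+1$. All radii are less than $3n$. The pieces of screen $q$ are the sets of Lemma~\ref{screen-lem} for $N=2^{h-q}$, scaled to their spheres. The last screen is a complete sphere.

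If a path passes all pieces of a screen, then its first points on these spheres violate the inequality in~(\ref{fast}). So its lag grows by more than $8$. We may therefore give the deadline $r+8q$ to the piece of radius $r$ in screen $q$. By~(\ref{area}), this piece has area at most
\[
    n|K|\,r^{n-1}\,C_2\,2^{q-h} \ \le \ 2C_2|K|\,2^q\,r^{n-1}.
\]

Let $t\le4n$. If the piece is due by time $t$, then $q\le(t-r)/8$, and
\[
   (r/t)^{n-1} \ \le \ e^{-(n-1)(t-r)/t} \ \le \ e^{-(t-r)/8}.
\]
There is only one piece for each integer $r$. Thus the total area due is at most
\[
   2C_2|K|\,t^{n-1}\sum_{j\ge0}(2/e)^{j/8} \ \le \ 54\,C_2\,|K|\,t^{n-1}.
\]
For $t>4n$, even the full spheres together have area at most
\[
  2n\cdot n|K|(3n)^{n-1} \ \le \ 2n^2(3/4)^{n-1}|K|\,t^{n-1} \ \le \ 18\,|K|\,t^{n-1}.
\]
Lemma~\ref{plan-lem} completes the proof. \qed
\end{proof}

\section{Random labels and duality}\label{label-sec}

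In this section we prove Lemma~\ref{halve-lem}. We fix an integer $k\le n$ and a number $0<\kappa\le1$, both to be chosen later. Let $E\cong\R^k$ be the span of the first $k$ coordinate vectors.

\subsection{Structural properties}

Let $\Theta\subset\R^k$ be the projection of $K^\circ$ to the first $k$ coordinates. It is a convex body. For $\theta\in\Theta$ and $x\in\R^n$ we define
\[
   \psi_\theta(x)=\max\{\xi\cdot x \,:\, \xi\in K^\circ,\ (\xi_1,\ldots,\xi_k)=\theta\},
   \qquad G_\theta(x)=\|x\|-\psi_\theta(x),
\]
and
\[
   Z(x)=\int_\Theta e^{-\kappa G_\theta(x)}\,\mathrm d\theta, \qquad \varphi_x(z)=\|x+z\|-\|x\| \quad (z\in E).
\]
The point of this definition is that the fire can decrease the gap $G_\theta$ only by increasing its lag.

\begin{lemma}\label{gap-lem}
(a) Each $G_\theta$ is continuous, non-negative and positively homogeneous. If $x\to_\delta y$, then $G_\theta(x)\le(1+\delta)\,G_\theta(y)+8$.\\
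(b) For $z\in E$ we have $G_\theta(x+z)=G_\theta(x)+\varphi_x(z)-\theta\cdot z$. The function $\theta\mapsto G_\theta(x)$, extended by $+\infty$ outside $\Theta$, is the Legendre transform $\varphi_x^*$.\\
(c) For $\lambda\ge1$ we have $Z(\lambda x)\ge\lambda^{-k}Z(x)$.
\end{lemma}
\begin{proof}
(a) The function $\psi_\theta$ is sublinear and bounded by the norm, which gives the first claim. Let $u=rx/n$ and $u'=r'y/n$ be as in the definition of $x\to_\delta y$. Then $\psi_\theta(u')-\psi_\theta(u)\le\|u'-u\|\le r'-r+8$, that is, $G_\theta(u)\le G_\theta(u')+8$. Multiply by $n/r\le1$, and use $r'/r\le1+\delta$.

(b) By definition, $\psi_\theta(x+z)=\psi_\theta(x)+\theta\cdot z$. This proves the formula. Maximizing over $\theta$ gives $\varphi_x(z)=\max_\theta\,(\theta\cdot z-G_\theta(x))$. As $K^\circ$ is convex and compact, $G_\theta(x)$ is convex and lower semicontinuous in $\theta$. Hence it equals $\varphi_x^*$, by Legendre duality.

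(c) A norming functional of $x$ yields a point $\theta_0$ with $G_{\theta_0}(x)=0$. For $\theta\in\Theta$ let $\theta'=\theta_0+(\theta-\theta_0)/\lambda$. By convexity, $G_{\theta'}(\lambda x)=\lambda G_{\theta'}(x)\le G_\theta(x)$. The map $\theta\mapsto\theta'$ has Jacobian $\lambda^{-k}$. \qed
\end{proof}

Let $(\theta_j,b_j)$, $j=1,2,\ldots$, be independent pairs, where $\theta_j$ is uniform in $\Theta$ and, independently, $b_j$ is exponential with rate $\kappa$. We give each point two labels,
\begin{eqnarray*}
   \ell(x) &=& \min\{j \,:\, G_{\theta_j}(x)\le b_j\},\\
   \ell'(x) &=& \min\{j \,:\, (1+\delta)\,G_{\theta_j}(x)+8<b_j\}.
\end{eqnarray*}
Labelling by the first random set that hits is the idea of min-wise hashing~\cite{Br}, and exponential thresholds are familiar from random metric decompositions~\cite{Ba}. For fixed $x$, both labels are almost surely finite. By Lemma~\ref{gap-lem}~(a),
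\begin{equation}\label{mono}
    x\to_\delta y \quad\mbox{implies}\quad \ell(x)\le\ell'(y).
\end{equation}
The test for $\ell'$ is stricter than the test for $\ell$. The two labels agree if and only if the first pair that satisfies the weaker test satisfies the stricter one, too. By Lemma~\ref{gap-lem}~(c),
\begin{equation}\label{stable}
   \Pr[\ell(x)=\ell'(x)] \ = \ e^{-8\kappa}\,\frac{Z((1+\delta)x)}{Z(x)} \ \ge \ 1-8\kappa-k\delta .
\end{equation}
In the same way, looking at the first pair that accepts $x$ or $y$, we obtain
\begin{equation}\label{jacc}
   J(x,y) \ := \ \Pr[\ell(x)=\ell(y)] \ = \
   \frac{\int_\Theta\min(e^{-\kappa G_\theta(x)},e^{-\kappa G_\theta(y)})\,\mathrm d\theta}
        {\int_\Theta\max(e^{-\kappa G_\theta(x)},e^{-\kappa G_\theta(y)})\,\mathrm d\theta}.
\end{equation}
In particular,
\begin{equation}\label{radial}
   J(x,\lambda x) \ = \ Z(\lambda x)/Z(x) \ \ge \ \lambda^{-k} \quad\mbox{for }\lambda\ge1 .
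\end{equation}

\subsection{Labels separate typical points}

Estimate~(\ref{stable}) calls for a small $\kappa$, but then the labels might become too coarse. We show that $\kappa$ of order $1/\sqrt k$ still separates typical points, whatever the norm. We need the functional reverse Santal\'o inequality of Klartag and Milman~\cite{KM} and of Fradelizi and Meyer~\cite{FM}. For completeness we include its short derivation.

\begin{lemma}\label{santalo-lem}
There is an absolute constant $c>0$ such that every convex function $\varphi:\R^k\to\R$ that tends to infinity at infinity satisfies
$\int e^{-\varphi}\int e^{-\varphi^*}\ge c^k$.
\end{lemma}
\begin{proof}
We may assume that $\min\varphi=\varphi(z_0)=0$. Let $D=\{z:\varphi(z_0+z)\le k\}$ and $L=D-D\supseteq D$. The Rogers--Shephard inequality~\cite{RS} gives $|L|\le4^k|D|$, so $\int e^{-\varphi}\ge(4e)^{-k}|L|$.

Let $\theta\in kL^\circ$. Then $\theta\cdot z\le k$ on $D$ and, by convexity, $\theta\cdot z\le\varphi(z_0+z)$ outside $D$. Thus $\varphi^*(\theta)\le\theta\cdot z_0+k$. As $L^\circ$ is symmetric, Jensen's inequality yields $\int e^{-\varphi^*}\ge(k/e)^k|L^\circ|$. By Bourgain and Milman~\cite{BM}, every symmetric convex body in $\R^k$ satisfies $|L||L^\circ|\ge(c_0/k)^k$, with an absolute constant $c_0>0$. \qed
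\end{proof}

Let $X\in\R^n$ have density proportional to $e^{-\|x\|}$. Given the affine subspace $X+E$, let $Y$ be a second, independent point from the conditional law of $X$. Then $(X,Y)$ and $(Y,X)$ have the same law. Given $X=x$, the vector $Y-x\in E$ has density $e^{-\varphi_x}/\int e^{-\varphi_x}$.

\begin{lemma}\label{separate-lem}
There is an absolute constant $C_3$ such that $\kappa=C_3/\sqrt k\le1$ implies
$\Pr[J(X,Y)\ge1/2]\le2^{1-k}$.
\end{lemma}
\begin{proof}
Fix $x$, and let $Q_x=\{z\in E: J(x,x+z)\ge1/2\}$. We first bound the volume of $Q_x$. Let $\theta$ be a random point of $\Theta$ with the log-concave density $e^{-\kappa G_\theta(x)}/Z(x)$, and let $\Sigma$ be its covariance matrix.

Let $0\ne z\in Q_x$ and $W=\kappa(\theta\cdot z-\varphi_x(z))$. By~(\ref{jacc}) and Lemma~\ref{gap-lem}~(b),
\[
    \frac12 \ \le \ J(x,x+z) \ = \ \frac{\Ex\min(1,e^W)}{\Ex\max(1,e^W)} .
\]
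So the numerator is at least $1/2$ and the denominator at most $2$. It follows that $\Pr[e^W\ge1/4]\ge1/3$ and $\Pr[e^W>12]\le1/6$. Hence $W$ lies, with probability at least $1/6$, in an interval of length $\ln48<4$. The supremum of its density is therefore at least $1/24$. This density is log-concave. For a log-concave density on the line, the product of supremum and standard deviation is at most~$1$; see~\cite[Lemma~5.5]{LV}. We conclude that $\kappa^2z^{T}\Sigma z\le24^2$. Thus $Q_x$ lies in an ellipsoid, and
\[
    |Q_x| \ \le \ \omega_k\,(24/\kappa)^k\,(\det\Sigma)^{-1/2}, \qquad \omega_k\le(2\pi e/k)^{k/2}.
\]
The density of $\theta$ is at most $1/Z(x)$, so its entropy is at least $\ln Z(x)$. Gaussians maximize entropy for given covariance, which gives $Z(x)\le(2\pi e)^{k/2}(\det\Sigma)^{1/2}$. Moreover, $Z(x)\ge\int e^{-\varphi_x^*}$ because $\kappa\le1$ and $\varphi_x^*\ge0$. With Lemma~\ref{santalo-lem} we obtain
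\[
   \frac{|Q_x|}{\int e^{-\varphi_x}}
   \ \le \ \Big(\frac{48\pi e}{\kappa\sqrt k}\Big)^k\frac1{\int e^{-\varphi_x}\int e^{-\varphi_x^*}}
   \ \le \ 2^{-k},
\]
if we put $C_3=96\pi e/c$.

Where $\varphi_x\ge0$, the density of $Y-x$ is at most $1/\int e^{-\varphi_x}$. Hence the event that $J(X,Y)\ge1/2$ and $\|Y\|\ge\|X\|$ has probability at most $2^{-k}$. The same holds with $X$ and $Y$ exchanged. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{halve-lem}}

Let $\delta_0\in(0,1)$ be a sufficiently small absolute constant, and let $C_1=\delta_0^{-1/7}$. If $\delta\ge\delta_0$ or $\mu(H)=0$, we take $B=S$ and $B'=\emptyset$. Otherwise, let
\[
    k=\lceil\delta^{-1/3}\rceil, \qquad \kappa=C_3/\sqrt k, \qquad m=\lceil15\ln(1/\delta)\rceil .
\]
Since $\delta$ is small, we have $\kappa\le1$ and $k\le2\delta^{-1/3}\le1/\delta\le n$. We take $m$ independent copies $(\ell_s,\ell_s')$ of the pair of labellings, and put $\lab=(\ell_1,\ldots,\ell_m)$ and $\lab'=(\ell_1',\ldots,\ell_m')$. For $a\in\N^m$ we call $S^a=\{x\in S:\lab(x)=a\}$ a \emph{cell}.

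\medskip\noindent
{\bf Claim 1.} With probability at least $1-2\delta$, all cells have measure at most $\delta^2$.

\begin{proof}
Let $X,Y$ be as above, independent of the labels. For fixed labels, $\mu(S^a)$ is the mean of $\Pr[\bar X\in S^a\mid X+E]$. So Jensen's inequality gives $\mu(S^a)^2\le\Pr[\bar X,\bar Y\in S^a]$. Summing over $a$ and averaging over the labels yields
\[
    \Ex\sum_a\mu(S^a)^2 \ \le \ \Ex\,J(\bar X,\bar Y)^m .
\]
Let $\eta=1/(10k)$, and call $x$ \emph{regular} if $(1+\eta)^{-1}\le\|x\|/n\le1+\eta$. By~(\ref{radial}), a regular point satisfies $J(x,\bar x)\ge e^{-0.1}>0.9$. The function $1-J$ obeys the triangle inequality. Hence, if $x,y$ are regular and $J(x,y)<1/2$, then $J(\bar x,\bar y)\le0.7$.

By the Chernoff bound for the Gamma distribution, $X$ fails to be regular with probability at most $2e^{-n\eta^2/4}\le2\exp(-\delta^{-1/3}/1600)$. Here we have used $n\ge1/\delta$. Together with Lemma~\ref{separate-lem}, this shows that
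\[
   \Ex\,J(\bar X,\bar Y)^m \ \le \ 0.7^m+2^{1-k}+4\exp(-\delta^{-1/3}/1600) \ \le \ 2\delta^5 .
\]
By Markov's inequality, $\sum_a\mu(S^a)^2\le\delta^4$ with probability at least $1-2\delta$. \qed
\end{proof}

\noindent
{\bf Claim 2.} Let $F=\{x\in H:\lab(x)\ne\lab'(x)\}$. With probability at least $1/2$ we have $\mu(F)\le\frac12\delta^{1/7}\mu(H)$.

\begin{proof}
By~(\ref{stable}), $\Ex\,\mu(F)\le m(8\kappa+k\delta)\,\mu(H)$. The factor is $O(\delta^{1/6}\ln(1/\delta))$, hence at most $\frac14\delta^{1/7}$. Now apply Markov's inequality. \qed
\end{proof}

We fix labels that satisfy the conclusions of both claims and are finite $\mu$-almost everywhere. Let $\preceq$ be the lexicographic order. It is a well-ordering of $\N^m$, so there is a least $a\in\N^m$ with $\mu(H\cap\{\lab\preceq a\})\ge\mu(H)/2$. We define
\[
    B=\{x\in S:\lab(x)\preceq a\}, \qquad B'=\{x\in S:\lab'(x)\preceq a\}.
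\]

The relation $\lab\preceq a$ holds if and only if either $\ell_s\le a_s$ for all $s$, or there is an $s$ with $\ell_1\le a_1,\ldots,\ell_{s-1}\le a_{s-1}$ and $\ell_s\le a_s-1$. The sets $\{\ell_s\le j\}$ are closed, so $B$ is closed. The sets $\{\ell'_s\le j\}$ are open, so $B'$ is open in $S$.

If $x\to_\delta y$ and $y\in B'$, then $\lab(x)\preceq\lab'(y)\preceq a$ by~(\ref{mono}). This proves~(i).

Up to a null set, $H\cap\{\lab\prec a\}$ is the union of the countably many nested sets $H\cap\{\lab\preceq a'\}$ with $a'\prec a$. By the choice of $a$, its measure is at most $\mu(H)/2$. Adding the cell $S^a$, we get $\mu(H\cap B)\le\mu(H)/2+\delta^2$. Finally, $H\setminus B'\subseteq(H\setminus B)\cup F$, so that $\mu(H\setminus B')\le\frac12(1+\delta^{1/7})\mu(H)$. This proves~(ii), and with it Lemma~\ref{halve-lem}. \qed

\section{The maximum norm}

For the cube, the fighter can avoid the losses of the recursion altogether. She slowly narrows the range of the first few coordinates of the fire, and uses one further coordinate to spread this work over consecutive spheres.

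\begin{theorem}\label{cube-theo}
Let $K=[-1,1]^n$, and let $U=\{-1,0,1\}^n\setminus\{0\}$ generate the strong grid. As $n\to\infty$, both $v_c(K)$ and $v_c(U)$ are equal to $(1/e+o(1))\,2^n$.
\end{theorem}
\begin{proof}
The lower bound is part of Theorem~\ref{lower-theo} below. For the upper bound, fix an integer $k\ge2$, and put $\varepsilon=1/k^2$ and $\lambda=(1-1/k)^{k-1}+1/k$. Then
\begin{equation}\label{lambda}
    k\,a^{k-1}(1-a+\varepsilon) \ \le \ \lambda \quad\mbox{for } 0\le a\le1 .
\end{equation}
We construct a plan of speed $(\lambda+o(1))|K|$, where $n\to\infty$ with $k$ fixed. As $\lambda\to1/e$ for $k\to\infty$, the theorem then follows from Lemma~\ref{plan-lem}.

Let $N=\lfloor n^{0.4}\rfloor$, $\Lambda=n^{0.2}$, and $s_j=\lfloor n^{1.1}\rfloor+jN$. Define
\[
    a_0=1, \qquad a_{j+1}=a_j-\varepsilon N/s_{j+1},
\]
and let $p$ be the first index with $a_p<0$. Comparing the sum of the terms $N/s_{j+1}$ with an integral shows that $s_p=O(s_0)$.

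Write $u(x)=\max_{l\le k}|x_l|$. For each $j<p$, divide $[-s_j,s_j]$ into $N$ closed intervals $I_1,\ldots,I_N$ of equal length. For $1\le i\le N$, the piece of radius $r=s_j+i$ consists of all $x\in S_r$ that satisfy
\begin{eqnarray}
   && a_{j+1}s_{j+1}-(N-i)-\Lambda \ \le \ u(x) \ \le \ a_js_j+i+\Lambda, \label{cond1}\\
   && \mathrm{dist}(x_{k+1},I_i) \ \le \ N+\Lambda . \label{cond2}
\end{eqnarray}
Its deadline is $r$.

Consider a path that passes all these pieces and has lag at most $\Lambda$ at radius $s_p$. Let $y_j$ be its first point on $S_{s_j}$. We claim that $u(y_j)\le a_js_j$ for all $j\le p$. This is clear for $j=0$. Suppose that it holds for $j$ but not for $j+1$. Choose $i$ such that $I_i$ contains coordinate $k+1$ of $y_j$, and let $x$ be the first point of the path on $S_{s_j+i}$. Then $\|x-y_j\|\le i+\Lambda$ and $\|y_{j+1}-x\|\le N-i+\Lambda$. So $x$ satisfies~(\ref{cond1}) and~(\ref{cond2}), a contradiction. This proves the claim. Since $a_p<0$, no such path exists. We may therefore end the plan with the complete sphere of radius $R=s_p+1$, with deadline $R+\Lambda$.

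Now we estimate the areas. The interval in~(\ref{cond1}) has length $(1-a_j+\varepsilon)N+2\Lambda$, and its upper end is at most $(a_j+o(1))r$. For a uniform point of $[-r,r]^k$, the quotient $u/r$ has density $ka^{k-1}$ on $[0,1]$. By~(\ref{lambda}), condition~(\ref{cond1}) has probability at most $(\lambda+o(1))N/r$. For a uniform point of $[-r,r]$, condition~(\ref{cond2}) has probability at most $(1+o(1))/N$, because $N^2=o(r)$. All error terms are uniform in $i$ and $j$.

Hence the piece covers at most a fraction $(\lambda+o(1))/r$ of each facet $x_l=\pm r$ with $l>k+1$. Of each of the other $2k+2$ facets it covers a fraction $O(1/N+N/r)=o(n/r)$. A facet has area $|K|r^{n-1}/2$, so the piece has area at most $(\lambda+o(1))\,n|K|r^{n-2}$. For $t\ge s_0$ we have
\[
    \sum_{r\le t}n\,r^{n-2} \ \le \ \frac{n}{n-1}\,t^{n-1}+n\,t^{n-2} \ = \ (1+o(1))\,t^{n-1}.
\]
Finally, for $t\ge R+\Lambda$ the last sphere contributes at most
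\[
   n\,(1+\Lambda/R)^{-(n-1)}\,|K|\,t^{n-1} \ = \ o(1)\,|K|\,t^{n-1},
\]
since $n\Lambda/R$ is of order $n^{0.1}$. \qed
\end{proof}

\section{Lower bounds}

The next theorem completes the proof of~(\ref{main}). For the Euclidean plane it is due to Bressan and Talamini~\cite{BT}, whose argument we follow.

\begin{theorem}\label{lower-theo}
Let $\alpha=1-1/n$. No barrier built at speed $v\le\alpha^{n-1}|K|$ contains the fire. If $K=\mathrm{conv}\,U$, then also $v_c(U)\ge\alpha^{n-1}|K|$.
\end{theorem}
\begin{proof}
We use the Wulff inequality: a bounded set $D$ of finite perimeter, with reduced boundary $\partial^*D$, satisfies $A(\partial^*D)\ge n|K|^{1/n}|D|^{1-1/n}$; see~\cite[Chapter~20]{M}.

Let $V(t)=|R(t)|$. The function $f=\min(T,t)$ is locally $1$-Lipschitz on the open set $\R^n\setminus\Gamma$, so $\|\nabla f\|_*\le1$ almost everywhere. Its gradient vanishes almost everywhere on $R_0$ and outside $R(t)$. By the coarea formula,
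\[
   V(t)-|R_0| \ \ge \ \int_{\R^n\setminus\Gamma}\|\nabla f\|_* \ = \ \int_0^tA\big(\partial^*R(s)\setminus\Gamma\big)\,\mathrm ds .
\]
Since $\mathcal H^{n-1}(\Gamma)<\infty$, Federer's criterion shows that almost every $R(s)$ has finite perimeter in all of $\R^n$. On $\partial^*R(s)\cap\Gamma$ the two normals agree up to sign almost everywhere, so this part has area at most $vs^{n-1}$. Thus
\[
   V(t) \ \ge \ |R_0|+\int_0^t\Big(n|K|^{1/n}V(s)^{1-1/n}-\alpha^{n-1}|K|\,s^{n-1}\Big)\,\mathrm ds .
\]
If we substitute $V_*(s)=|K|(\alpha s)^n$ for $V(s)$, the integrand becomes $V_*'(s)$. We have $V\ge|R_0|>V_*$ near zero. If $V\ge V_*$ on $(0,t)$, then $V(t)\ge V_*(t)+|R_0|$, and by monotonicity of $V$ the inequality $V\ge V_*$ extends beyond $t$. So it holds for all times, and the fire is unbounded.

For the lattice, let $v<\alpha^{n-1}|K|$, and choose $w<|K|$ with $v<\alpha^{n-1}w$. By a theorem of Ruzsa, stated in~\cite[Theorem~2]{BE}, every set of $V$ vertices has at least $nw^{1/n}V^{1-1/n}$ outside neighbors, provided that $V$ is large enough. As long as the number $V_t$ of burning vertices is that large, it satisfies
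\[
    V_t \ \ge \ V_{t-1}+nw^{1/n}V_{t-1}^{1-1/n}-v\,t^{n-1}.
\]
Let $V_*(s)=w(\alpha s)^n$. Since $n\alpha^{n-1}w-v>n\alpha^nw$, we have
\[
   V_*(s)+nw^{1/n}V_*(s)^{1-1/n}-v\,s^{n-1} \ \ge \ V_*(s+1)
\]
for all $s\ge t_0$, where $t_0\ge1$ is large. If the initial fire has at least $V_*(t_0)$ vertices, induction gives $V_t\ge V_*(t+t_0)$ for all $t$. \qed
\end{proof}

Finally, we show that Theorem~\ref{upper-theo} cannot be obtained without delaying the fire. Let the norm be Euclidean, and let $R_0$ be the open unit ball. We say that a barrier \emph{does not delay} the fire if $T(x)=\|x\|-1$ at every point outside $R_0$ that the fire reaches.

\begin{proposition}\label{nodelay-prop}
A barrier that contains the Euclidean fire and does not delay it needs speed $v>\omega_{n-1}$. For large $n$, this exceeds $v_c(K)$ by a factor of at least $\sqrt n/(3C)$.
\end{proposition}
\begin{proof}
The burned region $\Omega=\bigcup_tR(t)$ is open and bounded, and $\partial\Omega\subseteq\Gamma$. By continuity, there is a radius $s>1$ such that $\Omega$ fills exactly half of the ball $sK$. Among all subsets of a ball that have half its volume, a half-ball has the least perimeter inside the ball~\cite[\S18]{BuZ}. So the part of $\partial\Omega$ in the interior of $sK$ has area at least $\omega_{n-1}s^{n-1}$. As the fire is not delayed, this part lies in $\overline{R(s-1)}$. Hence $v(s-1)^{n-1}\ge\omega_{n-1}s^{n-1}$. The last statement follows from Theorem~\ref{upper-theo} and $\omega_{n-1}/\omega_n\sim\sqrt{n/2\pi}$. \qed
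\end{proof}

\begin{thebibliography}{99}

\bibitem{ABK} G.~Amir, R.~Baldasso, G.~Kozma. The firefighter problem on polynomial and intermediate growth groups. arXiv:2002.11205, 2020.

\bibitem{BE} B.~Barber, J.~Erde. Isoperimetry in integer lattices. \emph{Discrete Analysis} 2018:7.

\bibitem{Ba} Y.~Bartal. Probabilistic approximation of metric spaces and its algorithmic applications. \emph{Proc. 37th FOCS}, 1996.

\bibitem{BZ} S.~Bianchini, M.~Zizza. Existence of spiral strategies for blocking fire spreading. arXiv:2508.05324, 2025.

\bibitem{BM} J.~Bourgain, V.~D.~Milman. New volume ratio properties for convex symmetric bodies in $\R^n$. \emph{Invent. Math.} 88:319--340, 1987.

\bibitem{B} A.~Bressan. Differential inclusions and the control of forest fires. \emph{J. Differential Equations} 243:179--207, 2007.

\bibitem{BBFJ} A.~Bressan, M.~Burago, A.~Friend, J.~Jou. Blocking strategies for a fire control problem. \emph{Anal. Appl.} 6:229--246, 2008.

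\bibitem{BT} A.~Bressan, L.~Talamini. On the minimum speed for a fire blocking problem. arXiv:2610.36919, 2026.

\bibitem{Br} A.~Z.~Broder. On the resemblance and containment of documents. \emph{Proc. Compression and Complexity of Sequences}, 1997.

\bibitem{BuZ} Yu.~D.~Burago, V.~A.~Zalgaller. \emph{Geometric Inequalities}. Springer, 1988.

\bibitem{DH} M.~Develin, S.~G.~Hartke. Fire containment in grids of dimension three and higher. arXiv:math/0409195, 2004.

\bibitem{DMT} D.~Dyer, E.~Mart\'inez-Pedroza, B.~Thorne. The coarse geometry of Hartnell's firefighter problem on infinite graphs. arXiv:1507.03050, 2015.

\bibitem{FM} M.~Fradelizi, M.~Meyer. Increasing functions and inverse Santal\'o inequality for unconditional functions. \emph{Positivity} 12:407--420, 2008.

\bibitem{KKKLS} S.-S.~Kim, R.~Klein, D.~K\"ubel, E.~Langetepe, B.~Schwarzwald. Geometric firefighting in the half-plane. \emph{Proc. WADS}, 2019. arXiv:1905.02067.

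\bibitem{KM} B.~Klartag, V.~D.~Milman. Geometry of log-concave functions and measures. \emph{Geom. Dedicata} 112:169--182, 2005.

\bibitem{KLL} R.~Klein, E.~Langetepe, C.~Levcopoulos. On a fire fighter's problem. arXiv:1412.6065. Preliminary version in \emph{Proc. 31st SoCG}, 2015.

\bibitem{LV} L.~Lov\'asz, S.~Vempala. The geometry of logconcave functions and sampling algorithms. \emph{Random Structures Algorithms} 30:307--358, 2007.

\bibitem{M} F.~Maggi. \emph{Sets of Finite Perimeter and Geometric Variational Problems}. Cambridge University Press, 2012.

\bibitem{RS} C.~A.~Rogers, G.~C.~Shephard. The difference body of a convex body. \emph{Arch. Math.} 8:220--233, 1957.

\bibitem{S} J.~Schmidt. A lower bound on the Blob. arXiv:2609.13313, 2026.

\end{thebibliography}

\end{document}
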